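\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof that Lascar and Morley ranks differ\\ in differentially closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\Uu}{\mathbb{U}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MR}{\operatorname{MR}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\maketitle

Hrushovski and Scanlon \cite{HS} answered a question of Poizat by finding a definable set in $\mathrm{DCF}_0$, of finite Morley rank, whose Lascar rank is smaller than its Morley rank. Their construction uses families of polarized abelian varieties, the theory of Manin kernels, and a theorem of Buium on isogeny classes. This note proves their theorem by showing that the set defined by
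\[
\left(\frac{x\,x''}{x'(x'-1)}\right)'=0,\qquad x'\neq 0,1,
\]
has Lascar rank $2$ and Morley rank $3$. Apart from textbook facts, the proof consists of evaluating one polynomial identity at $0$ and at $1$ and taking a residue. In \S\ref{ranks} we reduce the theorem to a jump of Morley rank in a family, an idea taken from \cite{HS}. In \S\ref{family} we give the family.

The closest earlier work is a preprint of Freitag \cite{Fre}, which presents an example of order three obtained from planar vector fields. Thus neither the order of our example nor the use of such equations is new. We have not been able to consult the body of that preprint, so we have not compared the two arguments, and we do not claim that our equation is essentially different from his. What we offer is the short proof, which uses no result of \cite{HS} or \cite{Fre}.

\section{Ranks in families}\label{ranks}

Let $\Uu$ be a saturated differentially closed field of characteristic $0$, and let $k$ be its field of constants. The letter $K$ denotes a small differential subfield of $\Uu$. For $x\in\Uu$, the order $\ord(x/K)$ is the transcendence degree over $K$ of $K\langle x\rangle=K(x,x',x'',\dots)$. The Lascar rank $U(X)$ of a $K$-definable set $X$ is the supremum of $U(x/K)$ for $x\in X$. It does not depend on $K$.

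We use quantifier elimination, the strong minimality of $k$, and three further standard facts (see \cite{Mar} for the first two and \cite{Las} for the third).
\begin{itemize}
\item[(a)] If $P,Q$ are nonzero differential polynomials in one variable, and $P$ has larger order than $Q$, then $P(x)=0,\ Q(x)\neq0$ has a solution in $\Uu$. These are Blum's axioms. If $P$ has positive order there are infinitely many solutions, as one sees by multiplying $Q$ by factors $x-a$.
\item[(b)] $U(x/K)\le \MR(x/K)$, and $\MR(x/K)\le\ord(x/K)$ when the order is finite.
\item[(c)] $U(x,y/K)=U(x/K\langle y\rangle)+U(y/K)$ when the ranks on the right are finite.
\end{itemize}

\begin{lemma}\label{jump}
Let $E_c$ $(c\in k)$ be a $0$-definable family of pairwise disjoint subsets of $\Uu$, with union $X$. Suppose that $\MR(E_c)\le2$ for all $c$, with equality for infinitely many $c$, and that $\MR(E_c)=1$ when $c$ is transcendental. Then $U(X)=2$ and $\MR(X)\ge3$.
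\end{lemma}

\begin{proof}
The set $X$ has infinitely many disjoint definable subsets of Morley rank $2$, so $\MR(X)\ge3$. If $x\in E_c$, then $c$ is definable from $x$, and (c) gives
\[
U(x/\Q)=U(x/\Q(c))+U(c/\Q).
\]
For algebraic $c$ this is at most $2+0$. For transcendental $c$ it is at most $1+1$, with equality when $x$ is generic in $E_c$.
\end{proof}

\section{A family of second order equations}\label{family}

For $c\in k$, let
\[
E_c=\{x\in\Uu:\ x\,x''=c\,x'(x'-1),\ \ x'\neq0,1\}.
\]
These sets are pairwise disjoint, and their union $X$ is the set displayed in the introduction. If $x\in E_c$ then $x\ne0$, so $x''\in\Q(c,x,x')$, and hence $\Q\langle x\rangle=\Q(c,x,x')$. By (b),
\begin{equation}\label{upper}
\MR(E_c)\le2,\qquad \MR(X)\le3.
\end{equation}

Informally, the equation says that $(x'-1)/x^c$ is constant. For a positive integer $c$ this is an algebraic condition, and it cuts $E_c$ into infinitely many infinite pieces. We then show that for irrational $c$ the set cannot be cut at all.

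\begin{lemma}\label{special}
If $c$ is a positive integer, then $\MR(E_c)=2$.
\end{lemma}

\begin{proof}
For nonzero $a\in k$, let $Z_a$ be defined by $x'=1+ax^c$ and $x(1+ax^c)\neq0$. The sets $Z_a$ are pairwise disjoint, and they are infinite by (a). On $Z_a$ we have $x'\ne0,1$ and $xx''=cax^cx'=c\,x'(x'-1)$, so $Z_a\subseteq E_c$. Thus $\MR(E_c)\geq2$, and \eqref{upper} gives equality.
\end{proof}

For $c\neq0$, the substitution $x=-cz$ turns our equation into $zz''=z'(1+cz')$, a deformation of Poizat's equation $zz''=z'$. The next proof starts with a divisibility, as does Poizat's treatment of that equation (see \cite{Mar}). It ends with a residue at $x=0$, as does the treatment by Freitag, Jaoui, Marker and Nagloo \cite[Theorem~3.1]{FJMN}. Irrationality of a parameter is also used to obtain strong minimality by Duan and Nagloo \cite{DN}, for Lotka--Volterra systems.

\begin{lemma}\label{key}
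Let $c\in k\cap K$ and $x\in E_c$. If $x$ is transcendental over $K$ and $x'$ is algebraic over $K(x)$, then $c\in\Q$.
\end{lemma}

\begin{proof}
On the rational function field $K(x)$, let $\partial=d/dx$, and let $\delta$ be the derivation which agrees with $'$ on $K$ and has $\delta x=0$. Then $h'=\delta h+x'\,\partial h$ for all $h\in K(x)$. We apply $\delta$ and $\partial$ to elements of $K(x)[Y]$ coefficient by coefficient.

Let $F\in K(x)[Y]$ be the monic minimal polynomial of $x'$, of degree $n\ge1$. Differentiating $F(x')=0$ and substituting for $x''$, we see that $x'$ is a root of the left side of \eqref{div} below. That polynomial is therefore divisible by $F$. Its degree is at most $n+1$, and its coefficient of $Y^{n+1}$ is $nc/x$, because $\delta F$ and $\partial F$ have degree less than $n$. So for some $b\in K(x)$,
\begin{equation}\label{div}
\delta F+Y\,\partial F+\frac{c}{x}\,Y(Y-1)\,\frac{dF}{dY}
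=\Bigl(\frac{nc}{x}\,Y+b\Bigr)F .
\end{equation}
Put $f=F(0)$ and $g=F(1)$. Both are nonzero, since $F$ is irreducible and $x'\neq0,1$. Setting $Y=0$ in \eqref{div} gives $b=\delta f/f$. Setting $Y=1$ then gives
\begin{equation}\label{res}
\frac{nc}{x}=\frac{\partial g}{g}+\frac{\delta g}{g}-\frac{\delta f}{f}.
\end{equation}

Any nonzero $h\in K(x)$ can be written as $x^mp/q$, with $m\in\Z$ and with $p,q\in K[x]$ not vanishing at $0$. Then
\[
\frac{\delta h}{h}=\frac{\delta p}{p}-\frac{\delta q}{q},
\qquad
\frac{\partial h}{h}=\frac mx+\frac{\partial p}{p}-\frac{\partial q}{q}.
\]
At $x=0$ the first of these has no pole, and the second has residue $m$. Taking residues at $x=0$ in \eqref{res}, we obtain $nc\in\Z$.
\end{proof}

\begin{cor}\label{minimal}
If $c\in k\setminus\Q$, then $E_c$ is strongly minimal.
\end{cor}

\begin{proof}
The set $E_c$ is infinite by (a). Let $Z\subseteq E_c$ be definable over some $K$ containing $c$. If $x\in E_c$ is transcendental over $K$, then $x$ and $x'$ are algebraically independent over $K$ by Lemma~\ref{key}, and the equation determines the derivation on $K\langle x\rangle=K(x,x')$. By quantifier elimination, all such $x$ have the same type over $K$. So one of $Z$ and $E_c\setminus Z$ lies in the algebraic closure of $K$, and is finite by saturation.
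\end{proof}

We can now recover both conclusions of \cite{HS}. The first says, in their terminology, that Morley rank fails to be \emph{downward semi-definable}, in a family whose base and total space have finite Morley rank.

\begin{cor}
Let $c\in k$ be transcendental. Then $\MR(E_c)=1$, but every $0$-definable subset of $k$ containing $c$ also contains some $d$ with $\MR(E_d)=2$.
\end{cor}

\begin{proof}
Such a subset is cofinite in $k$, so it contains a positive integer $d$. Apply Corollary~\ref{minimal} and Lemma~\ref{special}.
\end{proof}

\begin{cor}
The $0$-definable set $X$ has $U(X)=2$ and $\MR(X)=3$. In particular, Lascar rank and Morley rank differ on a definable set of finite Morley rank in $\mathrm{DCF}_0$.
\end{cor}

\begin{proof}
The hypotheses of Lemma~\ref{jump} hold by \eqref{upper}, Lemma~\ref{special} and Corollary~\ref{minimal}. The upper bound on $\MR(X)$ is in \eqref{upper}.
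\end{proof}

The ranks therefore also differ on a complete type, namely any type of Morley rank $3$ in $X$. The order of $X$ is three, and this is the least possible. The two ranks agree on definable sets of order at most two, by an argument of Marker and Pillay which Freitag and Moosa extended to arbitrary parameters \cite[Theorem~6.1]{FM}.

\begin{question}
Duan, Eagles and Jimenez \cite{DEJ} remark that they know of no type in $\mathrm{DCF}_0$ which is minimal but not strongly minimal. With two commuting derivations, Kowalski \cite{Kow} has found a minimal type of Morley rank $\omega$. Is there an ordinary differential equation, as elementary as the one above, whose solution set has Lascar rank $1$ and Morley rank $2$?
\end{question}

\end{document}
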